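# A short proof of the equal-length Littlewood–Paley–Rubio de Francia theorem on Vilenkin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hong proved that a Banach space satisfies the Littlewood–Paley–Rubio de Francia inequality for Vilenkin intervals of equal length if and only if it is UMD and has type 2. We give a short proof from textbook facts, and improve their constant from $t^2\beta^6$ to $t\beta^4$, where $t$ and $\beta$ are the type 2 and UMD constants. A product of two Dirichlet kernels reduces the inequality to a single interval. The single interval is then handled by two ergodic Hilbert transforms. We assume neither the equal-length theorem on the circle nor the boundedness of Vilenkin partial sums.

## 1. Introduction

### The theorem

Fix integers $m_k\ge2$, $k\ge0$, and let $G=\prod_k\mathbb Z_{m_k}$ with Haar probability measure $\mu$. Put $M_0=1$ and $M_{k+1}=m_kM_k$. Each $n\in\mathbb N=\{0,1,\dots\}$ has an expansion $n=\sum_k n_kM_k$ with digits $0\le n_k<m_k$. The characters of $G$ are
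$$\psi_n(x)=\prod_k e(n_kx_k/m_k),\qquad e(\theta)=e^{2\pi i\theta}.$$
The operations $\oplus,\ominus$ of the dual group are digitwise addition and subtraction. For a finite set $A\subset\mathbb N$, let $P_Af=\sum_{n\in A}\hat f(n)\psi_n$.

Let $X\neq\{0\}$ be a complex Banach space. We write $(\varepsilon_s)$ for independent random signs, and $\|\cdot\|_p$ for the $X$-valued $L^p$ norm in all variables, including the random ones. The type 2 constant $t$ is the least constant in
$$\Big\|\sum_s\varepsilon_sv_s\Big\|_2\le t\Big(\sum_s\|v_s\|^2\Big)^{1/2}.$$
The UMD constant $\beta=\beta_{p,X}$ is the least constant in $\|\sum\pm d_k\|_p\le\beta\|\sum d_k\|_p$, over all $X$-valued martingale differences and all signs.

For finite families of pairwise disjoint sets $I_s\subset\mathbb N$, consider the inequality
$$\Big\|\sum_s\varepsilon_sP_{I_s}f\Big\|_p\le K\|f\|_p\qquad(f\in L^p(G;X)).\tag{1}$$

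**Theorem.** *Let $2\le p<\infty$ and let $(m_k)$ be arbitrary.*

**(a)** *If $X$ is UMD and has type 2, then (1) holds for every disjoint family $I_s=\zeta_s\oplus[L_1,L_2)$, with $K\le C_p\,t\,\beta^4$. The constant $C_p$ depends only on $p$.*

**(b)** *If (1) holds with one constant $K$ for every single interval $[0,n)$ and every finite family of distinct singletons, then $X$ is UMD and has type 2.*

The property $\mathrm{LPR}^{\oplus}_{p,=}$ of [CH2] means that (1) holds uniformly for disjoint families $\zeta_s\oplus[0,L)$. By the Theorem, it is equivalent to UMD together with type 2.

### Previous results

The scalar inequality for arbitrary disjoint intervals is due to Rubio de Francia [R2] on the line, to Osipov [O] for the Walsh system, and to Tselishchev [T] for Vilenkin systems. Hytönen, Torrea and Yakubovich [HTY] showed that, on the circle, the equal-length inequality characterizes UMD spaces of type 2.

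The Theorem, with the bound $C_pt^2\beta^6$, is due to Chen and Hong [CH2, Theorems 1.5 and 1.7, Corollary 1.8]. Theirs is the only proof we know. For (a), it transfers the theorem of [HTY] to a two-parameter estimate on cyclic groups by a sampling factorization. It combines this with an estimate for cosets and a three-colouring of rectangular envelopes. Finally it invokes the bound
$$\sup_n\|P_{[0,n)}\|_{L^p(G;X)\to L^p(G;X)}\le C_p\beta^4.$$

This last bound is the main theorem of a separate paper [CH1]. Earlier, Young [Y] had proved uniform boundedness for scalar functions, and Clément, de Pagter, Sukochev and Witvliet [CPSW] for UMD spaces when $(m_k)$ is bounded. The proof in [CH1] starts with Paley's identity and martingale decoupling. It continues with an inequality for Marcinkiewicz multipliers on tori, an inequality for cyclic convolutions, and the sampling factorization.

### What is new

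Part (a) follows from two propositions, each proved below in about a page.

**Proposition A.** *Let $G$ be any compact abelian group, with dual operations $\oplus,\ominus$. Let $X$ have type 2 and let $2\le p<\infty$. For any finite nonempty set $A$ in the dual group and any finite family of disjoint translates $I_s=\zeta_s\oplus A$, inequality (1) holds with*
$$K\le C_p\,t\,\Big(\frac{|A\ominus A|}{|A|}\Big)^{1/2}\|P_A\|_{L^p(G;X)\to L^p(G;X)}.$$

This statement appears to be new. It replaces the circle theorem, its transference, the coset estimate and the envelopes. It also contains the unweighted inequality of [HTY], since $|A-A|<2|A|$ for an interval $A\subset\mathbb Z$.

**Proposition B.** *If $X$ is UMD and $1<p<\infty$, then on every Vilenkin group $\|P_{[0,n)}f\|_p\le C\beta^4\|f\|_p$, with $C$ absolute.*

This is the theorem of [CH1]. It is essentially the one-interval case of (a), so we prove it rather than quote it. We keep the two opening steps of [CH1], Paley's identity and decoupling. Everything after them is replaced by one formula, (8) below.

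Section 4 proves (b) directly, without the results of [CH1] or James's equal-norm theorem, both of which are used in [CH2]. An appendix gives a short form of the remaining result of [CH2], a counterexample for ordinary intervals.

### Classical facts used

We use Fejér's theorem and the following facts from [HNVW]. Throughout, $(\gamma_s)$ are independent standard complex Gaussians with $\mathbb E|\gamma_s|^2=1$.

**(F1) Random sums** [HNVW, Chapter 6]. Multiplying independent symmetric summands by real scalars of modulus at most 1 does not increase the $L^p$ norm of their sum. Complex scalars cost a factor 2. This is the contraction principle. We also use Khintchine's inequality $\mathbb E|\sum\varepsilon_sa_s|\ge c(\sum|a_s|^2)^{1/2}$, and
$$\Big\|\sum\varepsilon_sv_s\Big\|_p\le\sqrt\pi\,\Big\|\sum\gamma_sv_s\Big\|_p,\qquad \Big\|\sum\gamma_sv_s\Big\|_p\le C_p\Big\|\sum\gamma_sv_s\Big\|_2 .$$

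**(F2) Martingales** [HNVW, §4.2]. Martingale transforms by complex scalars of modulus at most 1 have norm at most $2\beta$. To verify UMD it suffices to test dyadic martingales $\sum_j\varepsilon_jv_j(\varepsilon_1,\dots,\varepsilon_{j-1})$ (Maurey).

**(F3) The Hilbert transform** [HNVW, §5.1]. The Hilbert transform $H$ has norm at most $C\beta^2$ on $L^p(\mathbb R;X)$ (Burkholder, Garling).

We need (F3) in its well-known discrete form: for finitely supported sequences $(v_j)$ in $X$,
$$\sum_{i\in\mathbb Z}\Big\|\sum_{j\ne i}\frac{v_j}{\pi(j-i)}\Big\|^p\le h^p\sum_j\|v_j\|^p,\qquad h\le C\beta^2.\tag{2}$$
To obtain it, apply $H$ to $\sum_jv_j\mathbf 1_{(j,j+1)}$ and average over each interval $(i,i+1)$. This bounds convolution with $c_l=\int_l^{l+1}H\mathbf 1_{(0,1)}$ by $\|H\|$. For $|l|\ge2$,
$$c_l=\frac1\pi\int_0^1\!\!\int_0^1\frac{du\,dv}{l+u-v}=\frac1{\pi l}+O(l^{-2}).$$
The error is summable, so $h\le\|H\|+C$.

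## 2. Proof of Proposition A

We begin with the classical Bessel inequality for spaces of type 2 (see [HNVW, Chapter 9]) and include its proof.

**Lemma 1.** *If $(u_s)$ is a finite orthonormal family in $L^2(G)$ and $g\in L^2(G;X)$, then*
$$\mathbb E\Big\|\sum_s\gamma_s\int u_s\,g\,d\mu\Big\|^2\le t^2\int\|g\|^2d\mu.$$

*Proof.* By density we may assume that $g=\sum_l\chi_lv_l$ is a finite sum, where $v_l\in X$ and the $\chi_l$ are $L^2$-normalized indicators of disjoint sets. Consider the span of all the $u_s$ and $\chi_l$. By unitary invariance of Gaussians, the law of $\sum_i\gamma_i\int w_i\,g\,d\mu$ is the same for every orthonormal basis $(w_i)$ of this span.

For a basis extending $(\chi_l)$, this sum is $\sum_l\gamma_lv_l$. For a basis extending $(u_s)$, it is the sum in the lemma plus an independent term of mean zero. By Jensen's inequality, the left side of the lemma is therefore at most
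$$\mathbb E\Big\|\sum_l\gamma_lv_l\Big\|^2=\mathbb E\Big\|\sum_l\varepsilon_l\gamma_lv_l\Big\|^2\le t^2\sum_l\|v_l\|^2=t^2\int\|g\|^2d\mu.\qquad\square$$

As in [R1] and [HTY], we replace the sharp projections by smoother ones, which we bound pointwise. Our kernel is the standard one from [Ru, §2.6]. The key observation is that it has a factor whose modulations are already orthonormal.

*Proof of Proposition A.* Write $D_B=\sum_{n\in B}\psi_n$ and set
$$V=\frac{D_A\,D_{A\ominus A}}{|A|},\qquad F_s=(\psi_{\zeta_s}V)*f .$$
For $n\in A$ we have
$$\hat V(n)=\frac{\#\{a\in A:\ n\ominus a\in A\ominus A\}}{|A|}=1.$$
Hence $P_{I_s}f=P_{I_s}F_s=\psi_{\zeta_s}P_A(\overline{\psi_{\zeta_s}}F_s)$. Multiplying the $\gamma_s$ by unimodular numbers does not change their joint law. Using this twice, at each point of $G$, we get
$$\Big\|\sum_s\gamma_sP_{I_s}f\Big\|_p=\Big\|P_A\sum_s\gamma_s\overline{\psi_{\zeta_s}}F_s\Big\|_p\le\|P_A\|\,\Big\|\sum_s\gamma_sF_s\Big\|_p.\tag{3}$$

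Put $u_s=|A|^{-1/2}D_{I_s}$ and $w=|A|^{-1/2}D_{A\ominus A}$. Then $\psi_{\zeta_s}V=u_sw$, so
$$F_s(x)=\int u_s(y)\,w(y)f(x-y)\,d\mu(y).$$
The $u_s$ are orthonormal because the $I_s$ are disjoint. Lemma 1 and (F1) give, for each $x$,
$$\Big(\mathbb E\Big\|\sum_s\gamma_sF_s(x)\Big\|^p\Big)^{1/p}\le C_p\,t\,\Big(\big(|w|^2*\|f\|_X^2\big)(x)\Big)^{1/2}.$$
Since $p/2\ge1$, convolution with $|w|^2$ has norm at most $\int|w|^2d\mu=|A\ominus A|/|A|$ on $L^{p/2}(G)$. Thus
$$\Big\|\sum_s\gamma_sF_s\Big\|_p\le C_p\,t\,\Big(\frac{|A\ominus A|}{|A|}\Big)^{1/2}\|f\|_p.$$
Combine this with (3), and pass from Gaussians to signs by (F1). $\square$

## 3. Proof of Proposition B and of part (a)

The next lemma is the Calderón–Coifman–Weiss transference argument [CW]. Its use to bound spectral projections in UMD spaces goes back to Berkson, Gillespie and Muhly [BGM]; see also [BG].

**Lemma 2.** *Let $U$ be composition with an invertible measure-preserving map of a probability space $\Omega$. For every integer $R\ge1$, the operator*
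$$H_R(U)=\sum_{0<|l|<R}\Big(1-\frac{|l|}R\Big)\frac{U^l}{\pi l}$$
*has norm at most $h$ on $L^p(\Omega;X)$.*

*Proof.* With $i,j$ ranging over $\{1,\dots,R\}$, put $\Phi_i=\sum_{j\ne i}U^jF/(\pi(j-i))$. Applying (2) pointwise and integrating gives $\sum_i\|\Phi_i\|_p^p\le h^pR\|F\|_p^p$. Since $H_R(U)F=R^{-1}\sum_iU^{-i}\Phi_i$ and $U$ is an isometry, the claim follows by convexity. $\square$

*Proof of Proposition B.* Let $E_k=P_{[0,M_k)}$, the conditional expectation given $x_{<k}=(x_0,\dots,x_{k-1})$. Choose $N$ with $n<M_N$. Since $P_{[0,n)}=P_{[0,n)}E_N$, we may work on the finite group $G=\prod_{k<N}\mathbb Z_{m_k}$. Write $d_k=E_{k+1}f-E_kf$. This is a function $d_k(x_{<k},x_k)$ with mean zero in $x_k$.

**Step 1: Paley's identity.** The operator $Tf=\overline{\psi_n}P_{[0,n)}(\psi_nf)$ has the same norm as $P_{[0,n)}$. It keeps the frequency $j$ exactly when $j\oplus n<n$. This fails for $j=0$. If $j_k$ is the highest nonzero digit of $j$, it holds exactly when $(j_k+n_k)\bmod m_k<n_k$, that is, when $j_k\ge m_k-n_k$. Hence
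$$Tf=\sum_kQ_kd_k,\tag{4}$$
where $Q_k$ acts in the variable $x_k$ and keeps the frequencies $m_k-n_k\le j_k<m_k$. In particular $Tf$ has mean zero, and its martingale differences are the $Q_kd_k$.

**Step 2: decoupling.** Let $\mathbb T$ be the unit circle, and give $\Omega=G\times G\times\mathbb T^N$ its Haar probability measure. Define
$$\tilde f(x,y,z)=\sum_kz_k\,d_k(x_{<k},y_k).$$
We claim that
$$(2\beta)^{-1}\|f-E_0f\|_p\le\|\tilde f\|_p\le2\beta\|f-E_0f\|_p.\tag{5}$$
This is the McConnell–Hitczenko decoupling inequality. We recall its standard proof (see [MS] and [HNVW, §4.4]).

On $G\times G$, let
$$d_k^\pm=\tfrac12\big(d_k(x_{<k},x_k)\pm d_k(x_{<k},y_k)\big).$$
For $k=0,1,\dots$ in turn, reveal first the unordered pair $\{x_k,y_k\}$ and then its order. The function $d_k^+$ has mean zero given the earlier coordinates, and is known once the unordered pair is revealed. The function $d_k^-$ changes sign when $x_k$ and $y_k$ are swapped. So $d_0^+,d_0^-,d_1^+,d_1^-,\dots$ is a martingale difference sequence. Moreover,
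$$f-E_0f=\sum_k(d_k^++d_k^-),\qquad\tilde f=\sum_k(z_kd_k^+-z_kd_k^-).$$
For fixed $z$, each sum is a transform of the other by unimodular scalars. Now (F2) and integration in $z$ give (5).

**Step 3: two rotations.** Put
$$a_k=1-\frac{n_k+1/2}{m_k},\qquad b_k=1-\frac{1/2}{m_k},$$
so that $0<a_k\le b_k<1$. For $0\le j<m_k$, the operator $Q_k$ multiplies the frequency $j$ by $\mathbf 1_{(a_k,b_k)}(j/m_k)$. No point $j/m_k$ is an endpoint of this arc, so the Fejér means of its indicator converge at all these points. Thus, for every $g:\mathbb Z_{m_k}\to X$,
$$Q_kg(y)=(b_k-a_k)g(y)+\lim_{R\to\infty}\sum_{0<|l|<R}\Big(1-\frac{|l|}R\Big)\frac{e(-la_k)-e(-lb_k)}{2\pi il}\,g(y+l).\tag{6}$$
Indeed, for $g(y)=e(jy/m_k)v$ this is Fejér's theorem at $j/m_k$, and these functions span.

The variables $y_k$ and $z_k$ occur only in the $k$-th term of $\tilde f$. A single rotation of $\Omega$ can therefore produce the shifts and phases in (6) for all $k$ at once. Define
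$$U_aF(x,y,z)=F\big(x,\ (y_k+1)_k,\ (e(-a_k)z_k)_k\big),$$
and define $U_b$ in the same way. Then
$$U_a^l\tilde f=\sum_kz_k\,e(-la_k)\,d_k(x_{<k},y_k+l)\qquad(l\in\mathbb Z).\tag{7}$$
By (4), (6) and (7),
$$\boxed{\ \widetilde{Tf}=\sum_k(b_k-a_k)\,z_kd_k(x_{<k},y_k)+\frac1{2i}\lim_{R\to\infty}\big(H_R(U_a)-H_R(U_b)\big)\tilde f.\ }\tag{8}$$
The limit is uniform on $\Omega$, because $G$ is finite.

By the contraction principle in $z$, the first sum in (8) has norm at most $\|\tilde f\|_p$. By Lemma 2, the second term has norm at most $h\|\tilde f\|_p$. Applying (5) to $Tf$ and to $f$, we obtain
$$\|Tf\|_p\le2\beta\|\widetilde{Tf}\|_p\le2\beta(1+h)\|\tilde f\|_p\le8\beta^2(1+h)\|f\|_p\le C\beta^4\|f\|_p.\qquad\square$$

*Proof of Theorem (a).* Let $A=[L_1,L_2)$ be nonempty. Since $P_A=P_{[0,L_2)}-P_{[0,L_1)}$, Proposition B gives $\|P_A\|\le C\beta^4$.

It remains to count $A\ominus A$. Choose $k$ with $M_k\le|A|<M_{k+1}$, and let $q=\lfloor|A|/M_k\rfloor\ge1$. Consider the digits of $a\ominus a'$ for $a,a'\in A$.

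- The digits below position $k$ form one of $M_k$ strings.
- The digit at position $k$ is $\lfloor a/M_k\rfloor-\lfloor a'/M_k\rfloor$ modulo $m_k$. This difference has modulus at most $q+1$, so there are at most $2q+3$ possibilities.
- The digits above position $k$ form one of at most three strings, since $\lfloor a/M_{k+1}\rfloor$ takes at most two values on $A$.

Hence $|A\ominus A|\le3(2q+3)M_k\le15|A|$. Proposition A now gives $K\le C_p\,t\,\beta^4$. $\square$

## 4. Proof of part (b)

**Type 2.** We use the test functions of [HTY], but allow sets of unequal measure. Let $v_1,\dots,v_J\in X$ be unit vectors. Let $B_1,\dots,B_J$ be a partition of $G$ into sets depending only on the first $r$ coordinates. The functions $\phi_j=\psi_{jM_r}\mathbf 1_{B_j}$ have spectra in the disjoint intervals $[jM_r,(j+1)M_r)$. The function $f=\sum_j\phi_jv_j$ has norm 1 at every point. So (1), applied to singletons, gives
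$$\Big\|\sum_j\xi_jv_j\Big\|_p\le K,\qquad\xi_j(x)=\sum_n\varepsilon_n\hat\phi_j(n)\psi_n(x).$$

Fix an $x$ with $\mathbb E\|\sum_j\xi_j(x)v_j\|^p\le K^p$. The variables $\xi_j(x)$ are independent and symmetric. By Khintchine's inequality and Parseval's identity, $\mathbb E|\xi_j(x)|\ge c\,\mu(B_j)^{1/2}$. With new independent signs $\varepsilon_j'$, the contraction principle and Jensen's inequality give
$$c\,\Big\|\sum_j\varepsilon'_j\mu(B_j)^{1/2}v_j\Big\|_p\le\Big\|\sum_j\varepsilon_j'|\xi_j(x)|v_j\Big\|_p\le2\Big\|\sum_j\varepsilon_j'\xi_j(x)v_j\Big\|_p\le2K.$$

Given nonzero $w_1,\dots,w_J\in X$, take $v_j=w_j/\|w_j\|$. Let $r\to\infty$, choosing partitions with $\mu(B_j)\to\|w_j\|^2/\sum_i\|w_i\|^2$. Since $p\ge2$, we obtain $t\le2K/c$.

**UMD.** Let $S\subset\mathbb N$ be finite. In (4), take $n_k=m_k-1$ for $k\in S$ and $n_k=0$ otherwise. Then $Tf=\sum_{k\in S}d_k$, and $\|T\|\le K$ by hypothesis. Therefore
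$$\Big\|\sum_k\pm d_k\Big\|_p\le2K\|f\|_p\tag{9}$$
for all signs and all $f$ depending on finitely many coordinates.

Let $\sum_{j=1}^J\varepsilon_jv_j(\varepsilon_1,\dots,\varepsilon_{j-1})$ be a dyadic martingale, and extend each $v_j$ by zero to $\{-1,0,1\}^{j-1}$. Split the first $Jr$ coordinates of $G$ into $J$ consecutive blocks of length $r$. Each block is a group with at least $2^r$ points. On the $j$-th block choose a mean-zero function $\rho_j$ with values $\pm1$, except for the value 0 at one point if the order is odd.

Put $f=\sum_j\rho_jv_j(\rho_1,\dots,\rho_{j-1})$. Its $j$-th term equals $E_{jr}f-E_{(j-1)r}f$. So (9), with signs constant on blocks, gives
$$\Big\|\sum_j\pm\rho_jv_j(\rho_1,\dots,\rho_{j-1})\Big\|_p\le2K\Big\|\sum_j\rho_jv_j(\rho_1,\dots,\rho_{j-1})\Big\|_p.$$
As $r\to\infty$, the law of $(\rho_j)$ on the finite set $\{-1,0,1\}^J$ tends to that of $(\varepsilon_j)$. The inequality therefore holds for the dyadic martingale, and $X$ is UMD by (F2). $\square$

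This completes the proof of the Theorem.

## Appendix: ordinary intervals of equal length

Part (b) also applies if (1) is assumed for ordinary intervals of $\mathbb N$ of equal length. For these intervals, Chen and Hong showed that the converse fails for the Schatten class $S^p$, $2<p<\infty$ [CH2, Theorem 1.6]. Here is their Hadamard example, arranged so that neither duality nor the noncommutative Khintchine inequality is needed.

Let $N$ be a power of 2. Let $\Sigma=(\sigma_{sk})_{0\le s,k<N}$ be a Hadamard matrix with at least half of its entries equal to $+1$; replace $\Sigma$ by $-\Sigma$ if necessary. Let $W$ have entries $w_{sk}=(1+\sigma_{sk})/2$, and put
$$b_s=(2s+1)M_N+\sum_{k<N}w_{sk}M_k,\qquad I_s=[b_s-M_N,b_s).$$
Both $I_s$ and the frequencies $b_s\ominus M_k$, $k<N$, lie in $[2sM_N,(2s+2)M_N)$. So the $I_s$ are disjoint. Also, $b_s\ominus M_k\in I_s$ exactly when $w_{sk}=1$.

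Let $f=\Lambda\Sigma\Lambda'$, where $\Lambda=\operatorname{diag}(\psi_{b_s})$ and $\Lambda'=\operatorname{diag}(\overline{\psi_{M_k}})$ are unitary. The $(s,k)$ entry of $f$ is $\sigma_{sk}\psi_{b_s\ominus M_k}$. Hence $P_{I_s}f=e_{ss}\Lambda W\Lambda'$, where $e_{ss}$ is a diagonal matrix unit. At every point, and for all signs,
$$\Big\|\sum_s\varepsilon_sP_{I_s}f\Big\|_{S^p}=\Big\|\Big(\sum_s|P_{I_s}f|^2\Big)^{1/2}\Big\|_{S^p}=\|W\|_{S^p}\ge\frac1N\sum_{s,k}w_{sk}\ge\frac N2 .$$
On the other hand, $\|f\|_{S^p}=\|\Sigma\|_{S^p}=N^{1/2+1/p}=o(N)$. So both (1) and the column square function estimate fail. Transposing $f$ shows that the row estimate fails too.
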